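\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amsfonts,amsmath,mathrsfs}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\theoremstyle{definition}
\newtheorem{defi}[thm]{DEFINITION}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\Dens}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}

\title[A direct proof of the gradient flow theorem]
{Gradient flow for quantum Markov semigroups with detailed balance:
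a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carlen and Maas proved that an ergodic quantum Markov semigroup with detailed
balance on a finite-dimensional $C^*$-algebra moves states along the gradient
flow of the relative entropy, in a non-commutative transport metric. The known
proofs begin by decomposing the generator with Alicki's structure theorem. We
give a short proof that needs no decomposition. The inverse of the metric is
written as one integral involving the generator itself. The gradient flow
identity then comes from the fundamental theorem of calculus, and the positivity
of the metric from a $2\times2$ block matrix. The metric obtained is exactly
that of Carlen and Maas, and complete positivity can be weakened to
$2$-positivity.
\end{abstract}

\maketitle

\centerline{Keywords: quantum Markov semigroup, relative entropy, detailed
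balance, gradient flow.}
\centerline{Subject Classification Numbers: 46L57, 81S22}

\section{Introduction}

Fix a finite-dimensional unital $C^*$-algebra $\aA$, and write $\Dens_+$ for the
set of invertible density matrices in $\aA$. A \emph{quantum Markov semigroup}
(QMS) is a semigroup $\cP_t=e^{t\cL}$ of unital completely positive maps on
$\aA$. It acts on states through the Lindblad equation
\begin{equation}\label{lind}
\frac{\partial}{\partial t}\rho=\cL^\dagger\rho\ .
\end{equation}
Suppose that $\cP_t$ is ergodic and satisfies detailed balance with respect to
$\sigma\in\Dens_+$. The main theorem of Carlen and Maas
\cite[Theorem 7.6]{CM17} says that \eqref{lind} is then gradient flow for the
relative entropy
\[
D(\rho\|\sigma)=\tr[\rho(\log\rho-\log\sigma)]
\]
in a Riemannian metric $g_\cL$ on $\Dens_+$ that plays the role of the
$2$-Wasserstein metric. Mittnenzweig and Mielke \cite{MM17} found such a
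gradient structure independently. The result is the quantum counterpart of
theorems on the Fokker--Planck equation \cite{JKO98} and on reversible Markov
chains \cite{Ma11,Mi11}.

The proofs in \cite{CM17,MM17}, like the later treatments \cite{CM20,C23}, rest
on the structure theorem of Alicki \cite{A76,KFGV77}. That theorem decomposes
$\cL$ into terms built from eigenvectors $V_j$ of the modular operator. The
metric is assembled from the derivations $[V_j,\cdot\,]$, and a chain rule is
proved for each of them. Obtaining the decomposition is the longest step. In
\cite[Appendix A]{CM17} it is derived from the Gorini--Kossakowski--Sudarshan
expansion and Choi's theorem, under the hypothesis that $\cP_t$ extends to a full
matrix algebra. Wirth \cite{W22a} removed that hypothesis using von Neumann
bimodules. A different route, due to Brooks and Maas \cite{BM22}, gives the
existence of some metric under a weaker symmetry condition, by power series and
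a partition of unity, but it does not produce $g_\cL$.

We show that the decomposition can be skipped. The inverse of $g_\cL$ at $\rho$
is the operator
\begin{equation}\label{Kintro}
\cK_\rho A=\Re\int_0^1\big(\cL_s(\rho^s)A-\cL_s(\rho^sA)\big)\rho^{1-s}\dd s\ ,
\qquad \cL_s(X)=\cL(X\sigma^{-s})\sigma^s\ ,
\end{equation}
and we take this as the definition. For $A=\log\rho-\log\sigma$ the integrand is
an exact derivative in $s$, and the boundary terms give $-\cL^\dagger\rho$.
Positivity of $\cK_\rho$ follows by applying $e^{t\cL_s}$ to one $2\times2$
block matrix. These two observations yield Theorem~\ref{gradflow}, the gradient
flow theorem. Theorem~\ref{same} checks by substitution that our metric is the
one defined in \cite{CM17}, whichever decomposition is used to define the
latter. Together they give \cite[Theorem 7.6]{CM17} in full. The proofs use only
linear algebra and calculus; the structure theorem is neither used nor reproved.

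The argument gives a little more. It shows at sight that the metric depends only
on $\cL$ and $\sigma$, and it needs no extension to a larger algebra. It also
applies to semigroups that are merely $2$-positive, for which a decomposition
need not exist; see Section~\ref{examples}. We do not revisit the convexity and
entropy decay estimates that are deduced from the gradient flow structure in
\cite[Section 8]{CM17}.

We have not found \eqref{Kintro} in the literature, but its ingredients have
precedents. Commutation of $\cL$ with the modular operator is Alicki's
observation \cite{A76}. The operator $\cL_s$ is the usual $L^p$ version of $\cL$
with $p=1/s$ (see \cite{GL95}), and $\rho^s\sigma^{-s}$ is the Connes cocycle at
imaginary time. Differentiating an interpolating product is the standard proof
of Kubo's identity, and it is applied to each $V_j$ in
\cite[Lemma 5.5]{CM17}. Our positivity argument is the conditional positivity of
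generators, which goes back to Lindblad \cite{L76} and Evans \cite{E77}. The
same positivity underlies the bimodules of Cipriani and Sauvageot \cite{CS03}
and their non-tracial extension \cite{W22b}. Closest in spirit is Wirth's
construction \cite{W18}, which uses these bimodules in place of the $V_j$ to
define the transport metric when the reference state is a trace.

\subsection{Preliminary definitions and notation}

We realize $\aA$ as a $*$-subalgebra of $\cM_n(\C)$ containing the identity
$\one$, and $\tr$ is the un-normalized trace. A dagger denotes the adjoint for
the Hilbert--Schmidt inner product $\tr[X^*Y]$. We write $\aA_h$ for the real
Hilbert space of self-adjoint elements of $\aA$, and $\aA_0$ for its traceless
part, which is the tangent space to $\Dens_+$ at every point. For a matrix $X$
we put $\Re X=\frac12(X+X^*)$. A linear map on $\aA$ is \emph{$2$-positive} if
its entrywise action on $2\times2$ matrices over $\aA$ preserves positivity.
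Completely positive maps have this property.

Throughout, $\cP_t=e^{t\cL}$, $t\ge0$, is a semigroup of unital $2$-positive maps
on $\aA$; for instance, any QMS. Thus $\cL\one=0$ and $\cL(X^*)=\cL(X)^*$, and
consequently
\[
\tr[\cL^\dagger(X)Y]=\tr[X\cL(Y)]\qquad\text{for all } X,Y\in\aA\ .
\]
The semigroup is \emph{ergodic} if the null space of $\cL$ is $\C\one$.

\section{Detailed balance}

\begin{defi}[Detailed balance]
Let $\sigma\in\Dens_+$. The semigroup $\cP_t$ satisfies the \emph{detailed
balance condition} for $\sigma$, or \emph{$\sigma$-DBC}, if $\cL$ is
self-adjoint for the GNS inner product $\tr[\sigma X^*Y]$. Equivalently,
\begin{equation}\label{dbc}
\tr[\sigma X\cL(Y)]=\tr[\sigma\cL(X)Y]\qquad\text{for all } X,Y\in\aA\ .
\end{equation}
\end{defi}

We assume the $\sigma$-DBC from now on. It enters only through the next lemma,
which concerns the operators
\[
\cL_s(X)=\cL(X\sigma^{-s})\,\sigma^s\ ,\qquad 0\le s\le1\ .
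\]

\begin{lm}\label{interp}
We have $\cL_0=\cL$ and $\cL_1=\cL^\dagger$. For all $X,Y\in\aA$,
\begin{gather}
\cL_s(X)=\sigma^s\cL(\sigma^{-s}X)
=\sigma^{s/2}\cL(\sigma^{-s/2}X\sigma^{-s/2})\sigma^{s/2}\ ,\label{forms}\\
\tr[\cL_s(X)Y]=\tr[X\cL_{1-s}(Y)]\ .\label{dual}
\end{gather}
In particular, $\cL_s(X^*)=\cL_s(X)^*$, and $e^{t\cL_s}$ is $2$-positive for
$t\ge0$.
\end{lm}

\begin{proof}
Let $L$ and $R$ be left and right multiplication by $\sigma$. These are
commuting positive definite operators on $\aA$, and $\cL_s=R^s\cL R^{-s}$.
Condition \eqref{dbc} says that $\cL^\dagger(\sigma X)=\sigma\cL(X)$, and also
that $\cL^\dagger(Y\sigma)=\cL(Y)\sigma$. Thus
\[
L\cL L^{-1}=\cL^\dagger=R\cL R^{-1}=\cL_1\ .
\]
Hence $\cL$ commutes with the modular operator $\Delta=LR^{-1}$, and so with all
its real powers. Taking $r=s$ and $r=s/2$ in
$\cL_s=R^s\Delta^r\cL\Delta^{-r}R^{-s}$ gives \eqref{forms}. The last expression
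in \eqref{forms} gives the final two assertions. Lastly,
$\cL_s^\dagger=R^{-s}\cL^\dagger R^s=\cL_{1-s}$, which is \eqref{dual}.
\end{proof}

\section{The Onsager operator associated to a quantum Markov generator}

Following \cite{MM17}, we call the inverse of the metric the Onsager operator.

\begin{defi}[Onsager operator]
For $\rho\in\Dens_+$, define $\cK_\rho:\aA_h\to\aA_h$ by
\begin{equation}\label{K}
\cK_\rho A=\Re\int_0^1\big(\cL_s(\rho^s)A-\cL_s(\rho^sA)\big)\rho^{1-s}\dd s\ .
\end{equation}
\end{defi}

\begin{lm}[Chain rule identity]\label{chain}
For all $\rho\in\Dens_+$,
\[
\cK_\rho(\log\rho-\log\sigma)=-\cL^\dagger\rho\ .
\]
\end{lm}

\begin{proof}
Put $H=\log\rho-\log\sigma$ and
\[
F(s)=\cL_s(\rho^s)\rho^{1-s}=\cL(\rho^s\sigma^{-s})\,\sigma^s\rho^{1-s}\ .
\]
The derivatives of $\rho^s\sigma^{-s}$ and $\sigma^s\rho^{1-s}$ are
$\rho^sH\sigma^{-s}$ and $-\sigma^sH\rho^{1-s}$. Therefore
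\[
F'(s)=\big(\cL_s(\rho^sH)-\cL_s(\rho^s)H\big)\rho^{1-s}\ ,
\]
and $\cK_\rho H=\Re\,(F(0)-F(1))$. Now $F(0)=\cL(\one)\rho=0$, while
$F(1)=\cL^\dagger\rho$ is self-adjoint.
\end{proof}

It remains to see that $\cK_\rho$ is the inverse of a metric. For $A\in\aA_h$,
define a linear map $\Gamma_{s,A}$ on $\aA$ by
\[
\Gamma_{s,A}(X)=\cL_s(AXA)-A\cL_s(XA)-\cL_s(AX)A+A\cL_s(X)A\ .
\]

\begin{lm}\label{symm}
The operator $\cK_\rho$ is symmetric on $\aA_h$, and
\begin{equation}\label{quad}
\tr[A\,\cK_\rho A]=\frac12\int_0^1\tr\big[\Gamma_{s,A}(\rho^s)\,\rho^{1-s}\big]\dd s\ .
\end{equation}
\end{lm}

\begin{proof}
For $A,B\in\aA_h$ we have $\tr[B\,\cK_\rho A]=\Re\,(I_1-I_2)$, where
\[
I_1=\int_0^1\tr[\cL_s(\rho^s)A\rho^{1-s}B]\dd s\ ,\qquad
I_2=\int_0^1\tr[\cL_s(\rho^sA)\rho^{1-s}B]\dd s\ .
\]
Exchanging $A$ and $B$ turns $I_1$ into its complex conjugate. It leaves $I_2$
unchanged, by \eqref{dual} and the substitution $s\mapsto1-s$. This proves
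symmetry.

Now let $B=A$. Integrated against $\rho^{1-s}$ as in \eqref{quad}, the four terms
of $\Gamma_{s,A}(\rho^s)$ contribute $I_1$, $-I_2$, $-\overline{I_2}$ and $I_1$
respectively. For the first term, use \eqref{dual} and $s\mapsto1-s$ again; for
the third, take adjoints. Since $I_1$ is real, the sum is $2\Re\,(I_1-I_2)$.
\end{proof}

\begin{lm}\label{pos}
The operator $\cK_\rho$ is positive semi-definite, and its null space is
$\{A\in\aA_h:\cL A=0\}$.
\end{lm}

\begin{proof}
Let $X\ge0$, $A\in\aA_h$, and $T=e^{t\cL_s}$ with $t\ge0$. Since $T$ is
$2$-positive and
\[
\begin{bmatrix}X&XA\\AX&AXA\end{bmatrix}
=\begin{bmatrix}\one\\A\end{bmatrix}X\begin{bmatrix}\one&A\end{bmatrix}\ge0\ ,
\]
we have
\[
\begin{bmatrix}A&-\one\end{bmatrix}
\begin{bmatrix}T(X)&T(XA)\\T(AX)&T(AXA)\end{bmatrix}
\begin{bmatrix}A\\-\one\end{bmatrix}\ge0\ .
\]
The left side vanishes at $t=0$, and its derivative there is $\Gamma_{s,A}(X)$.
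Hence $\Gamma_{s,A}(X)\ge0$. It follows that $\tr[\Gamma_{s,A}(X)Y]$ is
non-negative and non-decreasing in each of $X,Y\ge0$.

Let $\lambda>0$ be the least eigenvalue of $\rho$. Then
$\rho^s\ge\lambda^s\one\ge\lambda^s\sigma^s$ for all $s\in[0,1]$, so
\eqref{quad} gives $\cK_\rho\ge\lambda\cK_\sigma\ge0$. The same argument with the
two states exchanged bounds $\cK_\sigma$ below by a positive multiple of
$\cK_\rho$. Thus the two operators have the same null space.

By \eqref{forms}, $\cL_s(\sigma^s)=0$ and $\cL_s(\sigma^sA)=\sigma^s\cL(A)$, so
that
\[
\cK_\sigma A=-\int_0^1\sigma^s\cL(A)\sigma^{1-s}\dd s\ .
\]
In an eigenbasis of $\sigma$, this integral multiplies each entry of $\cL A$ by
a strictly positive number. It therefore vanishes exactly when $\cL A=0$.
\end{proof}

\section{Riemannian metrics and gradient flow}

In this section $\cP_t$ is ergodic. By Lemmas~\ref{symm} and~\ref{pos},
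$\cK_\rho$ then has null space $\R\one$ and range $\aA_0$, and it restricts to a
positive definite operator on $\aA_0$. We write $\cK_\rho^{-1}$ for the inverse
of this restriction.

\begin{defi}\label{metric}
For $\rho\in\Dens_+$ and $X,Y\in\aA_0$, set
$g_{\cL,\rho}(X,Y)=\tr[X\,\cK_\rho^{-1}Y]$.
\end{defi}

\begin{thm}\label{gradflow}
Let $\cP_t=e^{t\cL}$ be an ergodic semigroup of unital $2$-positive maps on
$\aA$, for instance an ergodic QMS, that satisfies the $\sigma$-DBC for some
$\sigma\in\Dens_+$. Then $g_\cL$ is a $C^\infty$ Riemannian metric on $\Dens_+$,
and
\[
\cL^\dagger\rho=-\operatorname{grad}_{g_\cL}D(\rho\|\sigma)
\qquad\text{for all }\rho\in\Dens_+\ .
\]
That is, \eqref{lind} is gradient flow for the relative entropy in the metric
$g_\cL$.
\end{thm}

\begin{proof}
Each $g_{\cL,\rho}$ is an inner product. The map
$(s,\rho)\mapsto\rho^s=e^{s\log\rho}$ is smooth, hence so are
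$\rho\mapsto\cK_\rho$ and $\rho\mapsto\cK_\rho^{-1}$. Let
$H=\log\rho-\log\sigma$, and note that $\cK_\rho^{-1}\cK_\rho H$ differs from
$H$ by a multiple of $\one$. For every $X\in\aA_0$, Lemma~\ref{chain} now gives
\[
\frac{\mathrm{d}}{\mathrm{d}t}\bigg|_{t=0}D(\rho+tX\|\sigma)
=\tr[XH]=g_{\cL,\rho}(X,\cK_\rho H)=g_{\cL,\rho}(X,-\cL^\dagger\rho)\ .\qedhere
\]
\end{proof}

\begin{remark}
Without ergodicity, Lemmas~\ref{symm} and~\ref{pos} show that the range of
$\cK_\rho$ is $\cL^\dagger\aA_h$ for every $\rho$. The same proof then gives a
gradient flow structure on each of the invariant sets
$(\rho_0+\cL^\dagger\aA_h)\cap\Dens_+$.
\end{remark}

\subsection{Identification with the transport metric}

We recall how the metric is defined in \cite{CM17}. The starting point is a
representation
\begin{equation}\label{alicki}
\cL X=\sum_{j\in\cJ}e^{-\omega_j/2}\big(V_j^*[X,V_j]+[V_j^*,X]V_j\big)\ ,
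\qquad X\in\aA\ .
\end{equation}
Here $\cJ$ is a finite set with an involution $j\mapsto j'$, and the matrices
$V_j\in\cM_n(\C)$ and numbers $\omega_j\in\R$ satisfy
\begin{equation}\label{eigen}
\sigma V_j\sigma^{-1}=e^{-\omega_j}V_j\ ,\qquad V_{j'}=V_j^*\ ,\qquad
\omega_{j'}=-\omega_j\ .
\end{equation}
Set
\[
\partial_jX=[V_j,X]\ ,\qquad\partial_j^\dagger X=[V_j^*,X]\ ,\qquad
[\rho]_\omega X=\int_0^1e^{\omega(s-1/2)}\rho^sX\rho^{1-s}\dd s\ .
\]
A tangent vector $\dot\rho\in\aA_0$ is matched with the potential $U\in\aA_0$
that solves the continuity equation, and its length is that of the gradient of
$U$ \cite[Definition 7.4]{CM17}:
\begin{equation}\label{CMmetric}
\dot\rho=\sum_{j\in\cJ}\partial_j^\dagger\big([\rho]_{\omega_j}\partial_jU\big)\ ,
\qquad
\|\dot\rho\|^2=\sum_{j\in\cJ}\tr\big[(\partial_jU)^*[\rho]_{\omega_j}\partial_jU\big]\ .
\end{equation}
(In \cite{CM17} the length is written with the normalized trace, which changes
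it by a constant factor. We use the same trace for the metric as for the
entropy, so that no constant appears in the gradient flow equation.)

\begin{thm}\label{same}
For every representation \eqref{alicki}--\eqref{eigen} of $\cL$, every
$\rho\in\Dens_+$ and every $U\in\aA_h$,
\begin{equation}\label{divform}
\cK_\rho U=\sum_{j\in\cJ}\partial_j^\dagger\big([\rho]_{\omega_j}\partial_jU\big)\ .
\end{equation}
Consequently, the equation in \eqref{CMmetric} has a unique solution
$U\in\aA_0$, and $\|\dot\rho\|^2=g_{\cL,\rho}(\dot\rho,\dot\rho)$.
\end{thm}

\begin{proof}
By \eqref{eigen}, the self-adjoint matrix $N=\sum_je^{-\omega_j/2}V_j^*V_j$
commutes with $\sigma$, and $\sigma^{-s}V_j\sigma^s=e^{s\omega_j}V_j$. Hence
\[
\cL_s(X)=2\sum_je^{\omega_j(s-1/2)}V_j^*XV_j-NX-XN\ .
\]
Inserting this in \eqref{K}, and writing $W_j=[\rho]_{\omega_j}\partial_jU$, we
obtain
\[
\cK_\rho U=\Re\Big(2\sum_jV_j^*W_j-\int_0^1\rho^s[N,U]\rho^{1-s}\dd s\Big)\ .
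\]
The substitution $s\mapsto1-s$ shows that the integral is skew-adjoint, and also
that $W_j^*=-W_{j'}$. Therefore
\[
\cK_\rho U=\sum_j\big(V_j^*W_j-W_{j'}V_j\big)=\sum_j[V_j^*,W_j]\ ,
\]
which is \eqref{divform}. Thus the equation in \eqref{CMmetric} reads
$\dot\rho=\cK_\rho U$, and
$\|\dot\rho\|^2=\tr[U\,\cK_\rho U]=g_{\cL,\rho}(\dot\rho,\dot\rho)$.
\end{proof}

This completes the proof of \cite[Theorem 7.6]{CM17}.

\begin{remark}
The least action description of the metric follows as well. Suppose that
$\dot\rho=\sum_j\partial_j^\dagger([\rho]_{\omega_j}Z_j)$ for some matrices
$Z_j$. Pairing with $U$ shows that $(Z_j-\partial_jU)_j$ is orthogonal to
$(\partial_jU)_j$ in the inner product $\sum_j\tr[X_j^*[\rho]_{\omega_j}Y_j]$.
Hence $(\partial_jU)_j$ is the unique velocity field of least norm.
\end{remark}

\section{Examples}\label{examples}

\subsection{Reversible Markov chains}

Let $\aA$ be the algebra of functions on a finite set, and let
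$\cL f(x)=\sum_yQ(x,y)(f(y)-f(x))$ with non-negative rates satisfying
$\sigma(x)Q(x,y)=\sigma(y)Q(y,x)$. With $u=\rho/\sigma$, formula \eqref{K}
becomes
\[
\cK_\rho f(x)=\sum_y\sigma(x)Q(x,y)
\Big(\int_0^1u(x)^{1-s}u(y)^s\dd s\Big)\big(f(x)-f(y)\big)\ .
\]
The integral is the logarithmic mean of $u(x)$ and $u(y)$, so we recover the
Onsager operator of \cite{Ma11,Mi11}.

\subsection{A semigroup that is not completely positive}

Let $\aA=\cM_3(\C)$, $\sigma=\frac13\one$ and $S=\operatorname{diag}(1,1,-1)$,
and put
\[
\cL X=2\tr[X]\one-SXS-5X\ .
\]
Choi \cite{Ch72} showed that $X\mapsto2\tr[X]\one-X$ is $2$-positive on
$\cM_3(\C)$. Composing with $X\mapsto SXS$, we see that $\cL+5I$ is
$2$-positive, and hence so is $e^{t\cL}=e^{-5t}e^{t(\cL+5I)}$. Moreover,
$\cL\one=0$, $\cL^\dagger=\cL$, and the eigenvalues of $\cL$ on traceless
matrices are $-4$ and $-6$. Theorem~\ref{gradflow} therefore applies.

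Now let $\Omega=\sum_ie_i\otimes e_i$ and
$\xi=e_1\otimes e_1+e_2\otimes e_2-2e_3\otimes e_3$. These vectors are
orthogonal, and
\[
\big\langle\xi,(\cL\otimes I)(|\Omega\rangle\langle\Omega|)\,\xi\big\rangle
=2\|\xi\|^2-|\langle\xi,(S\otimes\one)\Omega\rangle|^2=12-16<0\ .
\]
For a generator of the form \eqref{alicki}, the left side would equal
$2\sum_je^{-\omega_j/2}|\langle\xi,(V_j^*\otimes\one)\Omega\rangle|^2\ge0$. So
this equation is gradient flow for the relative entropy although its generator
has no such representation.

\end{document}
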